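\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Cubic fractional Schr\"odinger equations]{A short proof of endpoint well-posedness \\ for cubic fractional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hwang, Kwon and Lee proved that the cubic fractional Schr\"odinger equation of order $1<\al<2$ is locally well-posed in $H^s$ for $s\ge\frac{2-\al}4$, on the line and on the circle. We derive this theorem, endpoint included, from one weighted sublevel set estimate for convex functions. The proof treats both domains at once, with no dyadic decomposition and no classification of frequency interactions. We also give a short proof that the flow map is not locally uniformly continuous for any $s<\frac{2-\al}4$, on either domain.
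\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
i\partial_tu+(-\Delta)^{\al/2}u=\gamma|u|^2u,\\
u(0,\cdot)=\phi\in H^s(\widehat Z),
\end{array}\right.
\end{equation}
with $1<\al<2$ and real $\gamma\ne0$. The frequency space $Z$ is $\R$ or $\mathbb Z$, and the physical space $\widehat Z$ is accordingly $\R$ or $\T=\R/2\pi\mathbb Z$. With $U(t)=e^{it(-\Delta)^{\al/2}}$, a solution means a solution of
\begin{equation}\label{integral}
u(t)=U(t)\phi-i\gamma\int_0^tU(t-t')(|u|^2u)(t')\,dt'.
\end{equation}
The regularity threshold for this problem is
\[
s_\al=\frac{2-\al}4 .
\]

\subsubsection*{Well-posedness}
Our purpose is to simplify the proof of the following theorem of Cho, Hwang, Kwon and Lee \cite[Theorem 1.1]{chkl}. The spaces $X^{s,b}$ of Bourgain \cite{bo} are recalled in Section \ref{sec:pre}.

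\begin{thm}\label{main}
Let $1<\al<2$ and $s\ge s_\al$. Then \eqref{eq} is locally well-posed in $H^s(\widehat Z)$. More precisely, let $\frac12<b<\frac34$ and $R>0$. There is $T>0$ such that, whenever $\|\phi\|_{H^s}\le R$, equation \eqref{integral} has a unique solution
\[
u\in X^{s,b}([-T,T])\subset C([-T,T];H^s).
\]
The map $\phi\mapsto u$ is Lipschitz from this ball to $X^{s,b}([-T,T])$.
\end{thm}

The proof in \cite{chkl} rests on the bilinear estimate
\begin{equation}\label{bi}
\|uv\|_{L^2(\R\times\widehat Z)}\lesssim\|u\|_{X^{0,b'}}\|v\|_{X^{s_\al,b}}
\end{equation}
for $b'<\frac12<b$ close to $\frac12$. It is obtained there by Tao's method \cite{tao}: three frequencies, three modulations and the resonance function are localized dyadically, five kinds of blocks are estimated, and the blocks are summed case by case.

Other arguments are known. On the line, Hong and Sire \cite{hs} use the $L^4_tL^\infty_x$ Strichartz estimate and the fractional chain rule; this argument does not cover the circle. In the periodic case, Demirbas, Erdo\u{g}an and Tzirakis \cite{det} estimate the trilinear form directly, but need $s>s_\al$. Closest to this note are the periodic endpoint proofs of Sun and Tzvetkov \cite[Section 2]{st} and of Megretski and Skouloudis \cite[Section 3]{ms}. Both count the integers $\eta$ in a dyadic block for which $|\eta|^\al+|\xi-\eta|^\al$ lies in a given interval, and \cite{ms} does so by means of the second derivative. This gives bilinear estimates for dyadic pieces, which then have to be summed. At the endpoint there is no spare regularity for the sum over frequencies, and \cite{ms} also proves a refined estimate for separated frequencies.

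We put the Sobolev weight into the count instead. For $|\eta|\ge1$ the weight $\jb{\eta}^{-2s_\al}$ is comparable to the square root of the second derivative of $|\eta|^\al$. As a result, one midpoint inequality bounds the weighted measure of a whole sublevel set, however many dyadic blocks it meets (Lemma \ref{sub}). All we need to know about the term $|\xi-\eta|^\al$ is that it is convex, so the relative sizes of the frequencies play no role. The Cauchy--Schwarz inequality then gives \eqref{bi} for all $\frac14<b'<\frac12<b$, and nothing is left to sum.

The steps around Lemma \ref{sub} are standard. The Cauchy--Schwarz reduction is that of \cite{bo,kpv2}, and its formulation in terms of sublevel sets is developed in \cite{cos}. The passage from \eqref{bi} to Theorem \ref{main} follows the plan of \cite{chkl}. The square root of the second derivative of the phase appears as a weight in the oscillatory integral estimates of Kenig, Ponce and Vega \cite{kpv1}. The only result we quote in proving Theorem \ref{main} is the linear Lemma \ref{linear}, which holds for any real dispersion relation.

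\subsubsection*{Ill-posedness}
The second theorem of \cite{chkl} says that the flow map on $\R$ is not locally uniformly continuous in $H^s$ if $\frac{2-3\al}{4(\al+1)}<s<s_\al$. This too has a short proof, which needs no lower bound on $s$ and applies to the circle.

\begin{thm}\label{ill}
Let $1<\al<2$, $s<s_\al$ and $\widehat Z=\R$ or $\T$. For any $0<\delta\le\ep$ and $T>0$, there are smooth global solutions $u_1,u_2$ of \eqref{eq} whose data $\phi_1,\phi_2$ satisfy
\begin{equation}\label{ill-1}
\|\phi_1\|_{H^s},\ \|\phi_2\|_{H^s}\le3\ep,\qquad\|\phi_1-\phi_2\|_{H^s}\le2\delta,
\end{equation}
while
\begin{equation}\label{ill-2}
\sup_{0\le t\le T}\|u_1(t)-u_2(t)\|_{H^s}\ge\ep .
\end{equation}
\end{thm}

The periodic statement was anticipated in \cite{chkl} but left open there and in \cite{ms}, where the flow map is shown not to be $C^3$. We know of no earlier proof of it for $0\le s<s_\al$. For results in negative Sobolev spaces see \cite{bgt,cp,hs}.

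We use the moving frame of \cite{chkl}, but take the amplitude large, so that the limiting equation is an ordinary differential equation and not the cubic NLS. This is the small dispersion method of Christ, Colliander and Tao \cite{cct}, which Hong and Sire \cite{hs} applied to fractional equations on $\R^d$ for a range of negative $s$.

\subsubsection*{Organization of the paper}
Section \ref{sec:pre} fixes notation and states the linear estimates. Section \ref{sec:bi} contains the sublevel set lemma and the proof of \eqref{bi}, and Section \ref{sec:main} completes the proof of Theorem \ref{main}. Theorem \ref{ill} is proved in Section \ref{sec:ill}, independently of Sections \ref{sec:bi} and \ref{sec:main}.

\section{Notations and Preliminaries}\label{sec:pre}

We write $\jb{\xi}=1+|\xi|$, $D=-i\partial_x$ and $\|f\|_{H^s}=\|\jb{D}^sf\|_{L^2}$. Integrals over $Z$ are taken with respect to Lebesgue measure if $Z=\R$ and counting measure if $Z=\mathbb Z$. Denoting the space-time Fourier transform of $u$ by $\widehat u$, we set
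\[
\|u\|_{X^{s,b}}=\big\|\jb{\xi}^s\jb{\tau-|\xi|^\al}^b\,\widehat u(\tau,\xi)\big\|_{L^2(\R\times Z)} .
\]
For a time interval $J$, the space $X^{s,b}(J)$ consists of the restrictions to $J\times\widehat Z$ of elements of $X^{s,b}$. Its norm is the infimum of the norms of all extensions.

We use the usual linear estimates; see \cite[Section 2, in particular Lemma 2.1]{gtv}.

\begin{lem}\label{linear}
Let $s\in\R$ and $0\le b'<\frac12<b\le1-b'$. Let $J$ be a compact interval with $|J|\le1$, and let $t_0\in J$. Then $X^{s,b}(J)$ embeds continuously in $C(J;H^s)$, and
\begin{align*}
\|U(t)\phi\|_{X^{s,b}(J)}&\lesssim\|\phi\|_{H^s},\\
\Big\|\int_{t_0}^tU(t-t')F(t')\,dt'\Big\|_{X^{s,b}(J)}&\lesssim|J|^{1-b-b'}\|F\|_{X^{s,-b'}(J)},
\end{align*}
with constants independent of $J$ and $t_0$.
\end{lem}

\section{Bilinear Estimates}\label{sec:bi}

Let $\mu$ be the measure on $\R$ given by
\[
\mu(E)=\int_{E\cap Z}\jb{\eta}^{-2s_\al}\,d\eta=\int_{E\cap Z}\jb{\eta}^{\frac\al2-1}\,d\eta .
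\]

\begin{lem}\label{sub}
Let $h:\R\to\R$ be such that $h(\eta)-|\eta|^\al$ is convex. Then
\[
\mu\{\eta:|h(\eta)|\le L\}\lesssim L^{1/2}\qquad\text{for all }L\ge1,
\]
with a constant depending only on $\al$.
\end{lem}

\begin{proof}
The function $h$ is convex and tends to $+\infty$ at both ends of $\R$. Hence $\{h\le L\}\setminus\{h<-L\}$ is a union of at most two compact intervals. We cut these at the origin. Since $\mu$ and the hypothesis are invariant under $\eta\mapsto-\eta$, and a point has measure at most $1$, it suffices to bound $\mu([p,q])$ when $0\le p<q$ and $|h|\le L$ on $[p,q]$.

On $(0,q]$ the second derivative of $\eta^\al$ is at least $\al(\al-1)q^{\al-2}$. So $h(\eta)-\frac12\al(\al-1)q^{\al-2}\eta^2$ is convex on $[p,q]$, and the midpoint inequality gives
\begin{equation}\label{mid}
\frac{\al(\al-1)}4\,q^{\al-2}(q-p)^2\le h(p)-2h\Big(\frac{p+q}2\Big)+h(q)\le4L .
\end{equation}
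The weight $\jb{\eta}^{\frac\al2-1}$ is decreasing on $[0,\infty)$ and at most $1$. Therefore, for either choice of $Z$,
\[
\mu([p,q])\le1+\int_p^q\eta^{\frac\al2-1}\,d\eta=1+\frac2\al\big(q^{\frac\al2}-p^{\frac\al2}\big)\le1+\frac2\al\,q^{\frac\al2-1}(q-p),
\]
where we used $p^{\frac\al2}\ge pq^{\frac\al2-1}$. By \eqref{mid}, the right side is $O(L^{1/2})$.
\end{proof}

\begin{prop}\label{bilinear}
If $\frac14<b'<\frac12<b$, then
\[
\|uv\|_{L^2(\R\times\widehat Z)}\lesssim\|u\|_{X^{0,b'}}\|v\|_{X^{s_\al,b}} .
\]
\end{prop}

\begin{proof}
By density we may assume that $\widehat u$ and $\widehat v$ are bounded and compactly supported. Put
\[
f=\jb{\tau-|\xi|^\al}^{b'}|\widehat u|,\qquad g=\jb{\xi}^{s_\al}\jb{\tau-|\xi|^\al}^{b}|\widehat v| .
\]
The Cauchy--Schwarz inequality, applied to $\iint\widehat u(\tau-\sigma,\xi-\eta)\widehat v(\sigma,\eta)\,d\sigma\,d\eta$, gives
\begin{equation}\label{cs}
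|\widehat{uv}(\tau,\xi)|^2\lesssim K(\tau,\xi)\,(f^2*g^2)(\tau,\xi),\qquad
K(\tau,\xi)=\iint\frac{d\sigma\,d\mu(\eta)}{\lambda_1^{2b'}\lambda_2^{2b}},
\end{equation}
where $\lambda_1=\jb{\tau-\sigma-|\xi-\eta|^\al}$ and $\lambda_2=\jb{\sigma-|\eta|^\al}$. The integral of $f^2*g^2$ is $\|f\|_{L^2}^2\|g\|_{L^2}^2$, so it is enough to show that $K$ is bounded.

Fix $(\tau,\xi)$ and let $h(\eta)=|\eta|^\al+|\xi-\eta|^\al-\tau$. Since $\lambda_1+\lambda_2\ge\jb{h(\eta)}$ and $b'<b$,
\[
\lambda_1^{-2b'}\lambda_2^{-2b}\le\max(\lambda_1,\lambda_2)^{-2b'}\min(\lambda_1,\lambda_2)^{-2b}\lesssim\jb{h(\eta)}^{-2b'}\big(\lambda_1^{-2b}+\lambda_2^{-2b}\big).
\]
We integrate in $\sigma$, using $2b>1$, and then apply Lemma \ref{sub}:
\[
K(\tau,\xi)\lesssim\int\jb{h}^{-2b'}d\mu=2b'\int_1^\infty\mu\{\jb{h}\le L\}\,\frac{dL}{L^{1+2b'}}\lesssim\int_1^\infty\frac{dL}{L^{\frac12+2b'}} .
\]
The last integral is finite because $b'>\frac14$.
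\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $s\ge s_\al$ and $\frac12<b<\frac34$. Fix $b'$ with $\frac14<b'<1-b$, and put $\theta=1-b-b'>0$. Proposition \ref{bilinear} with $u=v$ shows that $X^{s,b}\subset L^4(\R\times\widehat Z)$, so the cubic expressions below are well defined functions in $L^{4/3}$.

\begin{prop}\label{trilinear}
For $u_1,u_2,u_3\in X^{s,b}$,
\[
\|u_1\overline{u_2}u_3\|_{X^{s,-b'}}\lesssim\prod_{j=1}^3\|u_j\|_{X^{s,b}} .
\]
\end{prop}

\begin{proof}
By duality we must bound $I=\iint\jb{D}^s(u_1\overline{u_2}u_3)\,\overline{u_4}\,dx\,dt$ when $\|u_4\|_{X^{0,b'}}\le1$. By density we may assume that each $\widehat{u_j}$ is bounded and compactly supported. Define $v_j$ by $\widehat{v_j}=|\widehat{u_j}|$, so that $v_j$ has the same norms as $u_j$. Writing $\zeta_j=(\tau_j,\xi_j)$ and $\zeta_4=\zeta_1-\zeta_2+\zeta_3$, we have
\[
|I|\lesssim\int_{(\R\times Z)^3}\jb{\xi_4}^s\prod_{j=1}^4\widehat{v_j}(\zeta_j)\,d\zeta_1\,d\zeta_2\,d\zeta_3 .
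\]
Use $\jb{\xi_4}^s\lesssim\jb{\xi_1}^s+\jb{\xi_2}^s+\jb{\xi_3}^s$, return to physical space and apply the Cauchy--Schwarz inequality. This gives
\[
|I|\lesssim\sum_{\{j,k,l\}=\{1,2,3\}}\big\|(\jb{D}^sv_j)\,v_k\big\|_{L^2}\,\|v_4v_l\|_{L^2}.
\]
By Proposition \ref{bilinear}, each term is $\lesssim\|u_j\|_{X^{s,b'}}\|u_k\|_{X^{s_\al,b}}\|u_l\|_{X^{s_\al,b}}$. This suffices, since $b'<b$ and $s_\al\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J=[-T,T]$ with $T\le\frac12$. Write $\|\cdot\|_J$ for the norm of $X^{s,b}(J)$ and $\mathcal N_\phi(u)$ for the right side of \eqref{integral}. Proposition \ref{trilinear} holds for the restricted norms too, as one sees by applying it to extensions. Together with Lemma \ref{linear} it yields
\begin{equation}\label{contr}
\|\mathcal N_\phi(u)-\mathcal N_\psi(v)\|_J\le C\|\phi-\psi\|_{H^s}+C|J|^\theta\big(\|u\|_J+\|v\|_J\big)^2\|u-v\|_J .
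\end{equation}
Choose $T$ so that $C|J|^\theta(4CR)^2\le\frac12$, and let $\|\phi\|_{H^s}\le R$. Taking $\psi=0$ and $v=0$ shows that $\mathcal N_\phi$ preserves the ball $\{\|u\|_J\le2CR\}$. Taking $\psi=\phi$ shows that it is a contraction there. Its fixed point solves \eqref{integral}. By \eqref{contr} again, the fixed points $u,v$ for two such data $\phi,\psi$ satisfy $\|u-v\|_J\le2C\|\phi-\psi\|_{H^s}$.

Finally, let $u,v\in X^{s,b}(J)$ be any two solutions that agree at a time $t_0$. On a subinterval $J'$ containing $t_0$, the same estimates give
\[
\|u-v\|_{J'}\le C|J'|^\theta\big(\|u\|_J+\|v\|_J\big)^2\|u-v\|_{J'} .
\]
Hence $u=v$ on $J'$ as soon as $|J'|$ is less than a positive number independent of $t_0$. Starting from $t_0=0$, we cover $J$ in finitely many steps. This proves uniqueness in all of $X^{s,b}(J)$.
\end{proof}

\section{Ill-posedness}\label{sec:ill}

Fix $s<s_\al$ and an integer $k\ge2+2|s|$. We first recall why data in $H^k$ give global solutions in $C(\R;H^k)$. Local solutions exist because $H^k$ is an algebra. They conserve $\|u\|_{L^2}$ and the energy $\frac12\||D|^{\al/2}u\|_{L^2}^2-\frac\gamma4\|u\|_{L^4}^4$. Since
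\[
\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^{4-2/\al}\|u\|_{H^{\al/2}}^{2/\al}\qquad\text{and}\qquad 2/\al<2,
\]
they stay bounded in $H^{\al/2}\subset L^\infty$. The bound $\||u|^2u\|_{H^k}\lesssim\|u\|_{L^\infty}^2\|u\|_{H^k}$ and Gronwall's inequality then exclude blowup. The same holds for every larger $k$, so smooth compactly supported data give smooth solutions.

For a large integer $N$, put
\[
\kappa=N^{1-\frac\al2}=N^{2s_\al},\qquad A=N^{s_\al-s}.
\]
The assumption $s<s_\al$ means that $A\to\infty$ as $N\to\infty$. Let $Y=\R$ in the non-periodic case and $Y=\R/2\pi\kappa\mathbb Z$ in the periodic case, with Lebesgue measure. The Leibniz rule and the Sobolev inequality on unit intervals show that $H^k(Y)$ is an algebra with a constant independent of $N$. To a function $f$ on $Y$ we associate the function
\[
Sf(x)=Ae^{iNx}f(\kappa x),\qquad x\in\widehat Z .
\]

\begin{lem}\label{norm}
There are numbers $c_N\to0$ such that, for all $f\in H^k(Y)$,
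\[
\big|\,\|Sf\|_{H^s(\widehat Z)}-\|f\|_{L^2(Y)}\big|\le c_N\|f\|_{H^k(Y)} .
\]
\end{lem}

\begin{proof}
Since $A\kappa^{-1/2}=N^{-s}$, we have $\|Sf\|_{H^s}=\|m(D)f\|_{L^2(Y)}$, where
\[
m(\xi)=N^{-s}\jb{N+\kappa\xi}^s=\big(N^{-1}+|1+N^{-\al/2}\xi|\big)^s .
\]
As $N\to\infty$, $m\to1$ uniformly on bounded sets. Moreover $m(\xi)\lesssim\jb{\xi}^{2|s|}$ uniformly in $N$. This is clear if $s\ge0$ or $|\xi|\le\frac12N^{\al/2}$, and otherwise $m(\xi)\le N^{|s|}\le(2|\xi|)^{2|s|}$. As $k>2|s|$, we may take $c_N=\sup_\xi\jb{\xi}^{-k}|m(\xi)-1|$.
\end{proof}

Fix a real $\chi\in C_c^\infty((-1,1))$ with $\|\chi\|_{L^2}=1$, and regard it as a function on $Y$. For $a>0$, let $u^a$ be the global solution of \eqref{eq} with data $aS\chi$. Define $v^a(r,y)$ on $\R\times Y$ by
\begin{equation}\label{frame}
u^a(t,x)=Ae^{i(Nx+N^\al t)}\,v^a\big(A^2t,\ \kappa(x+\al N^{\al-1}t)\big).
\end{equation}
Substitution in \eqref{eq} gives
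\begin{equation}\label{small}
i\partial_rv^a+A^{-2}P(D)v^a=\gamma|v^a|^2v^a,\qquad v^a(0)=a\chi,
\end{equation}
where
\[
P(\xi)=|N+\kappa\xi|^\al-N^\al-\al N^{\al-1}\kappa\xi=N^\al\big(|1+z|^\al-1-\al z\big),\qquad z=N^{-\al/2}\xi .
\]
The expression in parentheses is $O(z^2)$, by Taylor's theorem if $|z|\le\frac12$ and because $\al<2$ otherwise. Thus $|P(\xi)|\lesssim\xi^2$ uniformly in $N$. Without the term $A^{-2}P(D)$, the solution of \eqref{small} would be
\[
w^a(r,y)=a\chi(y)\,e^{-i\gamma a^2\chi(y)^2r}.
\]

\begin{lem}\label{approx}
For fixed $a,r_0>0$, we have $\|v^a(r_0)-w^a(r_0)\|_{H^k(Y)}\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
The difference $\rho=v^a-w^a$ vanishes at $r=0$ and satisfies
\[
i\partial_r\rho+A^{-2}P(D)\rho=\gamma\big(|v^a|^2v^a-|w^a|^2w^a\big)-A^{-2}P(D)w^a .
\]
Since $P$ is real, the linear flow is unitary on $H^k(Y)$. On $[0,r_0]$ the function $w^a$ is bounded in $H^{k+2}(Y)$ uniformly in $N$. So, as long as $r\le r_0$ and $\|\rho\|_{H^k}\le1$ on $[0,r]$, Duhamel's formula gives
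\[
\|\rho(r)\|_{H^k}\le C\int_0^r\big(\|\rho(r')\|_{H^k}+A^{-2}\big)\,dr',
\]
with $C$ independent of $N$. By Gronwall's inequality, $\|\rho(r)\|_{H^k}\le A^{-2}e^{Cr_0}$. For large $N$ this is less than $1$, so by continuity the bound holds on all of $[0,r_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
Let $a_1=\ep$, $a_2=\ep+\delta$ and $u_j=u^{a_j}$, so that $\phi_j=a_jS\chi$. Lemma \ref{norm} gives $\|S\chi\|_{H^s}\to1$. Hence \eqref{ill-1} holds for large $N$.

With $\omega=\gamma(a_2^2-a_1^2)\ne0$, we have
\[
\|w^{a_1}(r)-w^{a_2}(r)\|_{L^2}^2=a_1^2+a_2^2-2a_1a_2\int_{-1}^1\chi^2\cos(\omega r\chi^2)\,dy .
\]
The last integral is the derivative of the bounded function $r\mapsto\omega^{-1}\int_{-1}^1\sin(\omega r\chi^2)\,dy$. It is therefore at most $\frac12$ at some $r_0>0$, which does not depend on $N$. At that time
\[
\|w^{a_1}(r_0)-w^{a_2}(r_0)\|_{L^2}^2\ge a_1^2+a_2^2-a_1a_2\ge a_1a_2>\ep^2 .
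\]
Let $t_N=A^{-2}r_0$. By \eqref{frame}, $u_1(t_N)-u_2(t_N)$ differs from $S\big(v^{a_1}(r_0)-v^{a_2}(r_0)\big)$ only by a translation and a constant factor of modulus one. Lemmas \ref{norm} and \ref{approx} now give
\[
\lim_{N\to\infty}\|u_1(t_N)-u_2(t_N)\|_{H^s}=\|w^{a_1}(r_0)-w^{a_2}(r_0)\|_{L^2}>\ep .
\]
Since $t_N\to0$, \eqref{ill-2} holds for large $N$.
\end{proof}

\end{document}
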